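\documentclass[12pt,a4paper,oneside]{book}
\usepackage{times,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thechapter}{\Roman{chapter}}

\newcommand{\rn}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textit{#1 step. #2}\par\noindent}
\newcommand{\announce}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
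\DeclareMathOperator{\Real}{Re}

\title{Finiteness of harmonic morphisms\\ to manifolds of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

\emph{Harmonic morphisms} to a surface occur in families which depend on arbitrary holomorphic functions. We prove that no such families exist when the codomain has dimension three or more. On any connected smooth Riemannian manifold of dimension $m$, the harmonic morphisms with such a codomain depend on at most $d(m)$ parameters, even if the metric of the codomain is left free. This was known, by a theorem of Bryant, for fibres of dimension one. For larger fibres the equations are not of finite type, and the statement is false in Lorentzian signature. The proof rests on a second order obstruction to the integration of \emph{Jacobi fields}, which comes from the positivity of the metric.

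We also study maps between Euclidean spaces. We show that a harmonic morphism from an open subset of $\rn^m$ to $\rn^n$, $n\geq3$, is polynomial if it is algebraic, or if its horizontal distribution is bracket generating.

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

A smooth map $\varphi:M^m\to N^n$ between Riemannian manifolds is a \emph{harmonic morphism} if $f\circ\varphi$ is harmonic whenever $f$ is a harmonic function on an open subset of $N$. By the theorem of Fuglede and Ishihara (\cite{Fu}, \cite{Is}), this holds exactly when $\varphi$ is a harmonic map and is \emph{horizontally weakly conformal}. The standard reference is \cite{BW}. The resulting system is overdetermined, and a basic problem is to find out how many local solutions it can have.

When $N$ is a surface there can be a great many. Twistor theory produces them from arbitrary holomorphic functions, on suitable four-manifolds \cite{Wo} and also in higher dimensions (\cite{SS}, \cite[Chapter IV]{Si}). The construction of Sim\~oes and Svensson allows a complex codomain of any dimension, but it yields harmonic morphisms, in general, only when the codomain is a surface. It is natural to ask whether some other construction with free functions could work for $n\geq3$.

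Two earlier results point to rigidity. Bryant \cite{Br} proved that, for $n\geq3$, the harmonic morphisms with \emph{one-dimensional fibres} on a given manifold $M^{n+1}$ form a finite-dimensional family; see \cite{PW} for the classification on Einstein manifolds. Ababou, Baird and Brossard \cite{ABB} proved that a \emph{globally defined} harmonic morphism $\rn^m\to\rn^n$, $n\geq3$, is a polynomial of degree at most $(m-2)/(n-2)$. We know of no local finiteness theorem for fibres of dimension two or more, even on Euclidean space. The difficulty is that every complex null covector along a fibre is characteristic, and such covectors exist as soon as $m-n\geq2$. The linearized equations can then have infinitely many independent solutions, and so can the equations themselves over $\cn$ or in Lorentzian signature.

In Chapter \ref{ch:fol}, we write the problem as a system of equations for the foliation by fibres. This removes the codomain and its metric from the data.

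In Chapter \ref{ch:jac}, we study infinitesimal deformations. Jacobi fields which preserve conformality to first order are central in \cite{LW1}, \cite{LW2} and \cite[Chapter V]{Si}. Here the decisive information appears at second order. A real deformation along a complex characteristic $\xi$ also involves $\bar\xi$, and the two waves interact because $\xi\cdot\bar\xi>0$. Their interaction is a non-zero symmetric matrix of rank at most two, while conformality would require a multiple of the $n\times n$ identity.

In Chapter \ref{ch:fin}, we combine this obstruction with the basis theorem of differential algebra. We show that every foliation which produces harmonic morphisms obeys, near a generic point, one of finitely many universal systems of total differential equations (Theorem \ref{th:type}). Our main result follows.

\announce{Theorem \ref{th:main}}{For each $m$ there is an integer $d(m)$ with the following property. Let $M^m$ be a connected smooth Riemannian manifold and let $3\leq n<m$.

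\textup{(i)} Every compact set of codimension $n$ foliations of $M$ which produce harmonic morphisms has covering dimension at most $d(m)$.

\textup{(ii)} For every Riemannian manifold $N^n$, every compact set of non-constant harmonic morphisms $M\to N$ has covering dimension at most $d(m)$.

In particular, a continuous injective family of such foliations or maps has at most $d(m)$ parameters.}

The manifolds need not be compact, complete or real-analytic. Thus $M$ may be a small ball, and the bound does not depend on the metrics. For a Euclidean codomain the whole space of solutions is compact up to normalization:

\announce{Corollary \ref{cor:compact}}{Let $M^m$ be a connected smooth Riemannian manifold and let $3\leq n<m$. The non-constant harmonic morphisms $M\to\rn^n$, modulo translations and dilations of $\rn^n$, form a compact metrizable space of dimension at most $d(m)$.}

In the last chapter, we use complex null lines to obtain a local form of the theorem of Ababou, Baird and Brossard:

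\announce{Theorem \ref{th:poly}}{Let $U\subseteq\rn^m$ be open and connected and let $\varphi:U\to\rn^n$ be a harmonic morphism, $n\geq3$. If $\varphi$ is algebraic, or is bracket generating at some point, then it is the restriction of a polynomial map.}

Our method does not give an explicit value for $d(m)$, and we do not know whether the last theorem holds without either hypothesis.

\chapter{Harmonic morphisms and foliations}\label{ch:fol}

Throughout, $m>n\geq3$ and all metrics are smooth. Spaces of maps and of foliations carry the topology of $C^\infty$ convergence on compact sets, a foliation being identified with its tangent distribution.

\section{Foliations which produce harmonic morphisms}

We shall use the following standard facts (\cite{Fu}, \cite{Is}, \cite{BE}; see \cite[Chapter 4]{BW}).

\begin{theorem}[Characterization of harmonic morphisms]\label{th:char}
Let $\varphi:(M^m,g)\to(N^n,h)$ be a non-constant harmonic morphism, with $M$ connected. Then $\varphi$ is a harmonic map, it is a submersion on a dense open set, and there is a function $\lambda\geq0$, the \emph{dilation}, such that
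\begin{equation}\label{eq:hwc}
\langle\dd\varphi^\alpha,\dd\varphi^\beta\rangle=\lambda^2\,h^{\alpha\beta}\circ\varphi,\qquad
\Delta(f\circ\varphi)=\lambda^2(\Delta f)\circ\varphi
\end{equation}
for all smooth functions $f$ on $N$. Where $\lambda\neq0$, the mean curvature $\mu$ of the fibres satisfies
\begin{equation}\label{eq:fund}
(n-2)\,\mathcal H(\grad\log\lambda)+(m-n)\,\mu=0,
\end{equation}
where $\mathcal H$ denotes the projection orthogonal to the fibres.
\end{theorem}

\begin{definition}
A foliation \emph{produces harmonic morphisms} if, near each point, its leaves are the fibres of a submersive harmonic morphism to some Riemannian manifold.
\end{definition}

\section{The equations for the slope}\label{sec:slope}

Take coordinates $X=(x^1,\dots,x^{m-n},y^1,\dots,y^n)$. The indices $i,k$ refer to $x$, the indices $a,b,c$ refer to $y$, and repeated indices are summed. After a permutation of the coordinates, the tangent distribution $\V$ of a foliation of codimension $n$ and its annihilator have local frames
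\[
V_i=\partial_i+p_i^a\partial_a,\qquad \theta^a=\dd y^a-p^a_i\,\dd x^i .
\]
We call $p=(p_i^a)$ the \emph{slope} of the foliation. Put $G^{ab}=\langle\theta^a,\theta^b\rangle$ and $\Gamma_{ik}=\langle V_i,V_k\rangle$, and let $(\Gamma^{ik})$ be the inverse of $(\Gamma_{ik})$.

\begin{lemma}\label{lem:eqs}
Let $p$ be the slope of the fibres of a submersive harmonic morphism $\varphi$, and let $\sigma=\log\lambda$. Then
\begin{align}
V_ip^a_k-V_kp^a_i&=0,\label{eq:E1}\\
G^{cb}\partial_cp^a_i+G^{ac}\partial_cp^b_i+2G^{ab}\,V_i\sigma-V_iG^{ab}&=0,\label{eq:E2}\\
\Gamma^{ik}\theta^a(\nabla_{V_i}V_k)+(n-2)\langle\dd\sigma,\theta^a\rangle&=0.\label{eq:E3}
\end{align}
\end{lemma}

\begin{proof}
The bracket $[V_i,V_k]$ lies in $\V$ and has no $x$-component, which gives \eqref{eq:E1}. From $V_i\varphi=0$ we get $\dd\varphi=\partial_a\varphi\,\theta^a$ and $V_i(\partial_a\varphi)=-\partial_ap^c_i\,\partial_c\varphi$. By \eqref{eq:hwc}, the functions $e^{-2\sigma}G^{ab}\partial_a\varphi^\alpha\partial_b\varphi^\beta$ are constant along the fibres. Applying $V_i$ and cancelling the invertible matrix $(\partial_a\varphi^\alpha)$ gives \eqref{eq:E2}. Finally, \eqref{eq:E3} is the result of applying $\theta^a$ to \eqref{eq:fund}.
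\end{proof}

The trace of \eqref{eq:E2} with respect to $G$ determines $V_i\sigma$, and \eqref{eq:E3} determines the remaining components of $\dd\sigma$. Hence
\begin{equation}\label{eq:omega}
\dd\sigma=\omega(g,\partial g,p,\partial p),
\end{equation}
where $\omega$ is affine in $\partial p$ and rational in its arguments, with denominators that are products of $\det g$, $\det G$ and $\det\Gamma$.

\begin{definition}\label{def:sol}
A pair $(g,p)$ is a \emph{solution} if $\dd\omega=0$ and \eqref{eq:E1}--\eqref{eq:E3} hold with $\omega$ in place of $\dd\sigma$.
\end{definition}

These conditions are rational identities in the jets of $g$ and $p$. They therefore make sense for formal power series in $X$ over any commutative $\rn$-algebra, provided that the three determinants are invertible. They are also independent of the coordinates, for formal series as for functions. Indeed, \eqref{eq:E1} says that $\V$ is closed under brackets. Given this, \eqref{eq:E2} says that $\mathcal L_Vg^{-1}-2(V\sigma)g^{-1}$ vanishes on the annihilator of $\V$ for all $V\in\V$, and \eqref{eq:E3} is \eqref{eq:fund}.

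\section{The linearized equations}

Write $w=(p,\sigma)$. The system \eqref{eq:E1}--\eqref{eq:E3} is quasilinear of first order:
\begin{equation}\label{eq:quasi}
A(g,p)\,\partial w+B(g,\partial g,p)=0 .
\end{equation}
For the Euclidean metric $g=\delta$ we have $G^{ab}=\delta^{ab}+p^a_kp^b_k$ and $\theta^a(\nabla_{V_i}V_k)=V_ip^a_k$. Up to terms which are at least quadratic in the undifferentiated $p$, the three components of $A(\delta,p)\,\partial w$ are therefore
\begin{equation}\label{eq:flat}
\begin{aligned}
&P^a_{ik}+p_i^b\partial_bp^a_k-p_k^b\partial_bp_i^a,\\
&Q^{ab}_i-\partial_i(p^a_kp^b_k)+2\delta^{ab}p^c_i\partial_c\sigma,\\
&R^a+p^b_i\partial_bp^a_i-(n-2)p^a_i\partial_i\sigma,
\end{aligned}
\end{equation}
where
\[
P^a_{ik}=\partial_ip^a_k-\partial_kp^a_i,\qquad
Q^{ab}_i=\partial_bp^a_i+\partial_ap^b_i+2\delta^{ab}\partial_i\sigma,\qquad
R^a=\partial_ip^a_i+(n-2)\partial_a\sigma .
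\]
We denote by $L_0$ the constant coefficient operator $w\mapsto(P,Q,R)$, and by $\Delta_0=\Delta_x+\Delta_y$ the Euclidean Laplacian.

\begin{lemma}\label{lem:lap}
For every $w=(p,\sigma)$,
\begin{equation}\label{eq:lap}
\Delta_0p^a_i=\partial_bQ^{ab}_i-\tfrac12\partial_aQ^{bb}_i+\partial_iR^a-\partial_kP^a_{ik}.
\end{equation}
\end{lemma}

\begin{proof}
The first two terms on the right add up to $\Delta_yp^a_i+(2-n)\partial_a\partial_i\sigma$. The last two add up to $\Delta_xp^a_i+(n-2)\partial_a\partial_i\sigma$.
\end{proof}

\begin{proposition}[Unique continuation]\label{prop:uc}
Let $M$ be connected. Two foliations of codimension $n$ which produce harmonic morphisms and agree on a non-empty open set agree on $M$.
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:quasi} once and form the combination \eqref{eq:lap}. At a point where $g=\delta$ and $p=0$, this expresses $\Delta_0p$ as a polynomial in $\partial g$, $\partial^2g$, $\partial p$ and $\partial\sigma$, and $\partial\sigma$ can be eliminated by \eqref{eq:omega}. Any point can be brought to this form by a linear change of coordinates depending smoothly on the values of $g$ and $p$ there. So every solution satisfies
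\[
g^{\mu\nu}\partial_\mu\partial_\nu p=\Phi(g,\partial g,\partial^2g,p,\partial p),
\]
with $\Phi$ smooth.

At a boundary point of the open set on which the two foliations agree, they have the same tangent space. Near that point they thus have slopes $p,p'$ in a common chart, and $v=p-p'$ satisfies $|g^{\mu\nu}\partial_\mu\partial_\nu v|\leq C(|v|+|\partial v|)$. By Aronszajn's theorem \cite{Ar}, a solution of this inequality on a connected open set vanishes identically if it vanishes on an open subset. Hence there is no such boundary point.
\end{proof}

\chapter{Jacobi fields along harmonic morphisms}\label{ch:jac}

In this chapter we establish the second order obstruction. We begin with the simplest case, which contains the main idea.

\section{Examples}

\begin{example}[\emph{Non-integrable Jacobi fields}]\label{ex:model}
Let $\varphi_0:\cn\times\rn^n\to\rn^n$ be the projection $(z,y)\mapsto y$, and let $v=\Real(cz^j)$, where $c\in\cn^n\setminus\{0\}$ and $j\geq2$. The maps $\varphi_0+tv$ are harmonic, and they are horizontally conformal to first order in $t$. So the linearized equations have an infinite-dimensional space of solutions.

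Suppose that $\varphi_0+tv+t^2v'$ is a harmonic morphism to second order. Then $v'$ is harmonic and
\[
\partial_av'^b+\partial_bv'^a+j^2|z|^{2j-2}\Real(c^a\bar c^b)
\]
is a function times $\delta^{ab}$. The function $|z|^{2j-2}$ is not harmonic, so $\Real(c^a\bar c^b)$ must be a multiple of $\delta^{ab}$. In dimension two this is possible, with $c=(1,i)$. For $n\geq3$ it is not, since this matrix has rank one or two.
\end{example}

\begin{example}[\emph{Lorentzian signature}]\label{ex:lor}
On $\rn^{n+2}$ with the metric $\dd u\,\dd v+|\dd y|^2$, the map $(u,v,y)\mapsto y+b(u)$ is harmonic and horizontally conformal for every smooth curve $b$ in $\rn^n$. Taking $u=x^1+ix^2$ and $b$ holomorphic gives complex solutions on Euclidean space. Any proof of finiteness must therefore use the positivity of the metric.
\end{example}

\section{Fundamental lemma}

Let $\K\supseteq\rn$ be a real closed field. Put $\Lf=\K(\sqrt{-1})$, with its conjugation, and
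\[
\Lambda=\Lf[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2).
\]
We write $O(l)$ for a formal power series in $X$ with no terms of degree less than $l$.

\begin{lemma}[Fundamental lemma]\label{lem:fund}
Let $g$ and $p_0$ be formal power series over $\K$, with $g(0)$ positive definite. Let $\xi\in\Lf^m$ and $\gamma\in\Lf^{n(m-n)}$ be non-zero, and let $l_0\geq1$ and $j>l_0(l_0+3)+1$ be integers. Then there is no solution $(g,p)$ over $\Lambda$ of the form
\[
p=p_0+\eps_1p_1+\eps_2p_2+\eps_1\eps_2p_{12},
\]
where
\[
p_1=\gamma\,(\xi\cdot X)^j+O(j+1),\qquad p_2=\bar\gamma\,(\bar\xi\cdot X)^j+O(j+1),\qquad p_{12}=O(2j-l_0).
\]
\end{lemma}

\begin{proof}
Suppose that there is such a solution.

\step{1$^{\text{st}}$}{Normalization.}
Make a linear change of coordinates over $\K$ so that $g(0)=\delta$ and $p_0(0)=0$. The new slope is a rational function of the old one, regular and with invertible derivative at $p_0(0)$. So the hypotheses keep their form, with new non-zero $\xi$ and $\gamma$.

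Let $\sigma$ be the primitive of $\omega$ without constant term, and write
\[
w=(p,\sigma)=w_0+\eps_1w_1+\eps_2w_2+\eps_1\eps_2w_{12}.
\]
By \eqref{eq:omega}, $w_1$ and $w_2$ are $O(j)$ and $w_{12}=O(2j-l_0)$. The term of degree $j-1$ in $\dd\sigma_1$ is a constant covector times $(\xi\cdot X)^{j-1}$. Since it is closed, $\sigma_1=\ell\,(\xi\cdot X)^j+O(j+1)$ for some $\ell\in\Lf$.

Let $L$ be the linearization of \eqref{eq:quasi} at $w_0$. If $Z=\sum Z_l$ is decomposed into homogeneous parts, the part of degree $l-1$ in $LZ$ has the form
\begin{equation}\label{eq:graded}
L_0Z_l+\sum_{l'<l}\big(A_{l-l'}\,\partial Z_{l'}+B_{l-l'-1}\,Z_{l'}\big),
\end{equation}
where $A_e$ and $B_e$ are matrices of homogeneous polynomials of degree $e$.

\step{2$^{\text{nd}}$}{The characteristic is vertical and null.}
The coefficient of $\eps_1$ in \eqref{eq:quasi} is $Lw_1$. Its part of degree $j-1$ gives
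\begin{equation}\label{eq:symbol}
\xi_i\gamma^a_k=\xi_k\gamma^a_i,\qquad
\xi_b\gamma^a_i+\xi_a\gamma^b_i+2\delta^{ab}\xi_i\ell=0,\qquad
\xi_i\gamma^a_i+(n-2)\xi_a\ell=0 .
\end{equation}
For $u,v\in\Lf^n$, the matrix $u^av^b+v^au^b$ has rank at most two, and it vanishes only if $u=0$ or $v=0$. As $n\geq3$ and $\gamma\neq0$, the second equation forces $\xi_i\ell=0$ for all $i$ and $\xi_a=0$ for all $a$. Some $\xi_i$ is then non-zero, so $\ell=0$. The first equation gives $\gamma^a_i=\xi_ic^a$ with $c\neq0$, and the third gives $\xi\cdot\xi=0$.

The same argument applies to $w_2$. Put $z=\xi\cdot X$ and $\bar z=\bar\xi\cdot X$, which depend on $x$ alone. We have shown that the parts of degree $j$ in $w_1$ and $w_2$ are
\begin{equation}\label{eq:lead}
(\xi_ic^az^j,\,0)\qquad\text{and}\qquad(\bar\xi_i\bar c^a\bar z^j,\,0).
\end{equation}

\step{3$^{\text{rd}}$}{The second order equation.}
The coefficient of $\eps_1\eps_2$ in \eqref{eq:quasi} gives
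\[
Lw_{12}+D_pA[p_1]\,\partial w_2+D_pA[p_2]\,\partial w_1=O(2j),
\]
where $D_pA$ is evaluated at $(g,p_0)$. The two bilinear terms are $O(2j-1)$, and their part of degree $2j-1$ is obtained by inserting \eqref{eq:lead} in the quadratic terms of \eqref{eq:flat}. The terms which contain $\sigma$ or a $y$-derivative contribute nothing. Thus
\begin{equation}\label{eq:second}
Lw_{12}=(0,\partial_iS^{ab},0)+O(2j),\qquad
S^{ab}=(\xi\cdot\bar\xi)\,(c^a\bar c^b+\bar c^ac^b)\,z^j\bar z^j .
\end{equation}

\step{4$^{\text{th}}$}{The terms of degree less than $2j$ are polyharmonic.}
Call a polynomial $f$, or a vector of polynomials, \emph{$e$-harmonic} if $\Delta_0^ef=0$. We use three facts.

(a) Derivatives of an $e$-harmonic polynomial are $e$-harmonic.

(b) The product of an $e$-harmonic polynomial and a polynomial of degree $e'$ is $(e+e')$-harmonic. This follows from the identity $\Delta_0^{e+1}(X^\mu f)=X^\mu\Delta_0^{e+1}f+2(e+1)\partial_\mu\Delta_0^ef$.

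(c) If $L_0Z$ is $e$-harmonic, then $Z$ is $(e+2)$-harmonic. Indeed, the $p$-component of $Z$ is $(e+1)$-harmonic by \eqref{eq:lap}. The definitions of $Q$ and $R$ then show that the same holds for all first derivatives of the $\sigma$-component.

Let $Z_l$ be the homogeneous parts of $w_{12}$, so that $Z_l=0$ for $l<2j-l_0$. For $l<2j$, the expression \eqref{eq:graded} vanishes by \eqref{eq:second}, and the coefficients which occur in it have degree at most $l_0$. By induction, $Z_{2j-l_0+r}$ is $(r+1)(l_0+2)$-harmonic for $0\leq r<l_0$. The part of degree $2j-1$ in \eqref{eq:second} now reads
\begin{equation}\label{eq:top}
L_0Z_{2j}=(0,\partial_iS^{ab},0)+E,
\end{equation}
where $E$ is $e$-harmonic with $e=l_0(l_0+3)$.

\step{5$^{\text{th}}$}{Conclusion of the proof.}
In \eqref{eq:lap}, the component $Q$ is differentiated only with respect to $y$, and $S$ does not depend on $y$. So \eqref{eq:top} shows that the $p$-component of $Z_{2j}$ is $(e+1)$-harmonic. The part of $Q^{ab}_i$ which is trace-free in $a,b$ involves only this component. By \eqref{eq:top} again, the trace-free part of $\partial_iS^{ab}$ is $(e+1)$-harmonic for every $i$.

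Now $\xi\cdot\bar\xi>0$. The matrix $c^a\bar c^b+\bar c^ac^b$ has rank one or two, so its trace-free part is not zero. Since $\xi\cdot\xi=0$, we have
\[
\Delta_0(z^r\bar z^r)=2r^2(\xi\cdot\bar\xi)\,z^{r-1}\bar z^{r-1}.
\]
As $j>e+1$, the polynomial $\Delta_0^{e+1}(z^j\bar z^j)$ is therefore a non-constant function of $x$. This is a contradiction.
\end{proof}

\chapter{The finiteness theorem}\label{ch:fin}

In Example \ref{ex:model} the offending Jacobi fields are simply not tangent to any family of solutions. To draw a general conclusion from Lemma \ref{lem:fund}, we work at the generic point of a family, where every infinitesimal deformation extends to second order. Differential algebra provides these generic points.

\section{Differential fields}

A \emph{differential} ring or field is one equipped with $m$ commuting derivations $\partial_1,\dots,\partial_m$. We shall need the following classical result (\cite{Ri}, \cite[Chapter III]{Ko}).

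\begin{theorem}[Ritt--Raudenbush]\label{th:RR}
In the ring of real differential polynomials in finitely many unknowns, the radical differential ideals satisfy the ascending chain condition. Each of them is a finite intersection of prime differential ideals.
\end{theorem}

Let $K\supseteq\rn$ be an ordered differential field, whose derivations vanish on $\rn$. Suppose that $K$ is generated by a differential subfield $F\supseteq\rn$ together with elements $u=(u^1,\dots,u^r)$ and their derivatives. Let $K_l$ be the subfield generated by $F$ and the derivatives of $u$ of order at most $l$, and let $F\{u\}$ be the ring generated by $F$ and all derivatives of $u$.

Let $\K$ be the real closure of $K$, and define $\Lf$ and $\Lambda$ as before. The \emph{Taylor map}
\[
T(f)=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}\,X^\alpha
\]
is a homomorphism of differential rings $K\to\K[[X]]$.

\begin{lemma}[Finite type or conjugate waves]\label{lem:dich}
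One of the following holds.

\textup{(i)} $K_{k+1}=K_k$ for some $k$.

\textup{(ii)} There are an integer $l_0\geq1$ and non-zero vectors $\xi\in\Lf^m$ and $\gamma\in\Lf^r$ with the following property. For every $j>l_0$ there is a homomorphism of differential rings $T_j:F\{u\}\to\Lambda[[X]]$ which agrees with $T$ on $F$ and satisfies
\[
T_j(u)=T(u)+\eps_1u_1+\eps_2u_2+\eps_1\eps_2u_{12},
\]
where $u_1=\gamma(\xi\cdot X)^j+O(j+1)$, $u_2=\bar\gamma(\bar\xi\cdot X)^j+O(j+1)$ and $u_{12}=O(2j-l_0)$.
\end{lemma}

This is a form of the generic involutivity of differential systems (see \cite{Ko}, \cite{Ma}). We need the precise order of $u_{12}$, so a proof is given in the Appendix.

\section{Total differential equations}

We write $j^kp$ for the collection of derivatives of $p$ of order at most $k$.

\begin{theorem}[Finite type]\label{th:type}
Let $m>n\geq3$. There are integers $k,k'$ and finitely many systems
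\begin{equation}\label{eq:total}
s_\nu(j^{k'}g,j^kp)\,\partial^\alpha p=F_{\nu,\alpha}(j^{k'}g,j^kp)\qquad(|\alpha|=k+1),
\end{equation}
in which $s_\nu$ and $F_{\nu,\alpha}$ are polynomial, with the following property. Let $g$ be a Riemannian metric on an open subset of $\rn^m$, and let $p$ be the slope of a foliation which produces harmonic morphisms. Then each point of a dense open subset has a neighbourhood on which, for some $\nu$, the function $s_\nu$ has no zeros and \eqref{eq:total} holds.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the ring of real differential polynomials in the unknowns $g_{\mu\nu}$ and $p^a_i$. Consider a set $\mathcal S$ of smooth solutions $(g,p)$, each defined on a non-empty open subset of $\rn^m$ and with $g$ positive definite. Let $I(\mathcal S)\subseteq\mathcal R$ consist of the polynomials which vanish identically on every member of $\mathcal S$. It is a radical differential ideal.

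Call $\mathcal S$ \emph{finite} if there are finitely many systems of the form \eqref{eq:total} such that each member of $\mathcal S$ satisfies one of them, with $s_\nu\neq0$, on some non-empty open set. The integers $k,k'$ can always be made common to all the systems, by differentiating them.

It suffices to prove that every $\mathcal S$ is finite. Indeed, we may then take for $\mathcal S$ the set of all solutions; it contains every restriction of a solution to an open subset, and the density statement follows. Suppose then that some $\mathcal S$ is not finite. By Theorem \ref{th:RR} we can choose it with $I=I(\mathcal S)$ maximal. It is not empty.

\step{1$^{\text{st}}$}{The components.}
Write $I=\mathfrak p_1\cap\dots\cap\mathfrak p_q$ as an irredundant intersection of prime differential ideals. For each $\nu$, choose $e_\nu\notin\mathfrak p_\nu$ which lies in all the other $\mathfrak p_{\nu'}$. Let $J_\nu$ be the set of infinite jets of members of $\mathcal S$, at points where $e_\nu\neq0$. A polynomial $f$ vanishes on $J_\nu$ if and only if $e_\nu f\in I$, that is, if and only if $f\in\mathfrak p_\nu$.

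\step{2$^{\text{nd}}$}{Ordering the generic point.}
Fix $\nu$ and let $K$ be the field of fractions of $\mathcal R/\mathfrak p_\nu$. The sets $J_\nu\cap\{f\neq0\}$, for $f\notin\mathfrak p_\nu$, are non-empty and closed under finite intersections. Choose an ultrafilter on $J_\nu$ containing them all. Declare an element of $K$ positive if it is positive on a set of the ultrafilter. This orders $K$.

The leading minors of $g$ are positive on all of $J_\nu$, as are $\det G$ and $\det\Gamma$. So the matrix $g$ is positive definite over $K$, and the identities of Definition \ref{def:sol} hold in $K$.

\step{3$^{\text{rd}}$}{(Fundamental step) The generic point has finite type.}
Apply Lemma \ref{lem:dich} with $u=p$ and with $F$ the differential field generated by $g$. Suppose that (ii) holds. Then $(T(g),T_j(p))$ is a solution over $\Lambda$ for every $j>l_0$: the polynomial forms of the equations are preserved by $T_j$, and the images of the denominators have invertible constant terms. For large $j$ this contradicts Lemma \ref{lem:fund}.

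Hence $K_{k+1}=K_k$ for some $k$. Clearing denominators, we obtain a system \eqref{eq:total} which holds modulo $\mathfrak p_\nu$, with $s_\nu\notin\mathfrak p_\nu$.

\step{4$^{\text{th}}$}{Conclusion of the proof.}
Let $\mathcal S'$ consist of the members of $\mathcal S$ on which all the products $e_\nu s_\nu$ vanish identically. Then $I(\mathcal S')$ contains $I$ and $e_1s_1\notin I$, so $\mathcal S'$ is finite by maximality. Any other member of $\mathcal S$ has $e_\nu s_\nu\neq0$ on some open set, for some $\nu$. On that set all of $\mathfrak p_\nu$ vanishes, by the first step, so the system found in the third step holds there. Thus $\mathcal S$ is finite, which is a contradiction.
\end{proof}

\section{Families of harmonic morphisms}

We use the \emph{sum theorem} of dimension theory: a separable metric space which is a countable union of closed subsets of covering dimension at most $d$ has covering dimension at most $d$ (\cite[Chapter III]{HW}).

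\begin{theorem}[Finiteness theorem]\label{th:main}
For each $m$ there is an integer $d(m)$ with the following property. Let $M^m$ be a connected smooth Riemannian manifold and let $3\leq n<m$.

\textup{(i)} Every compact set of codimension $n$ foliations of $M$ which produce harmonic morphisms has covering dimension at most $d(m)$.

\textup{(ii)} For every Riemannian manifold $N^n$, every compact set of non-constant harmonic morphisms $M\to N$ has covering dimension at most $d(m)$.

In particular, a continuous injective family of such foliations or maps has at most $d(m)$ parameters.
\end{theorem}

\begin{proof}
Take a countable atlas of $M$ which is closed under permutations of the coordinates. In its charts, consider the closed balls $B$ with rational centre and radius. Let $k$ be as in Theorem \ref{th:type}.

(i) Let $\mathcal K$ be a compact set of such foliations. For a ball $B$, an index $\nu$ and a positive integer $l$, let $\mathcal K(B,\nu,l)$ consist of the members of $\mathcal K$ which have a slope $p$ on $B$ satisfying
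\[
|p|\leq l,\qquad |s_\nu|\geq1/l,
\]
and the system \eqref{eq:total} with index $\nu$. These sets are closed and countable in number. They cover $\mathcal K$ by Theorem \ref{th:type}.

Suppose that two members of $\mathcal K(B,\nu,l)$ have the same $k$-jet at the centre of $B$. Along each radius, their $k$-jets solve the same ordinary differential equation, whose right-hand side is smooth where $s_\nu\neq0$. So they agree on $B$, and hence on $M$ by Proposition \ref{prop:uc}. The $k$-jet at the centre is thus a continuous injection of the compact set $\mathcal K(B,\nu,l)$ into a vector space of dimension $n(m-n)\binom{m+k}{k}$. It is an embedding, and the sum theorem bounds the dimension of $\mathcal K$ by this number.

(ii) Define $\mathcal K(B,\nu,l)$ in the same way, using the foliation by fibres, and add the closed condition that $|\dd\varphi(Y)|\geq|Y|/l$ on $B$ for all $Y$ in the span of the $\partial_a$. These sets cover $\mathcal K$, because every member is a submersion on a dense open set.

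Suppose that $\varphi,\varphi'\in\mathcal K(B,\nu,l)$ have the same $(k+1)$-jet at the centre. As in (i), they have the same slope on $B$. Near the centre we can therefore write $\varphi'=\psi\circ\varphi$, where $\psi$ is a local diffeomorphism of $N$. By \eqref{eq:omega} the ratio of the two dilations is constant, so $\psi$ is a homothety. Its $1$-jet at one point is that of the identity, and so $\psi$ is the identity near that point. Two harmonic maps of a connected manifold which agree on an open set are equal \cite{Sa}, hence $\varphi=\varphi'$.

Thus $\mathcal K(B,\nu,l)$ embeds in the manifold of $(k+1)$-jets at one point, which has dimension $n\binom{m+k+1}{k+1}$. We conclude by the sum theorem.

Take for $d(m)$ the largest of these numbers for $3\leq n<m$. For the last assertion, note that a continuous injective family with $r$ parameters embeds a closed ball of $\rn^r$, which has dimension $r$.
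\end{proof}

\section{Corollaries}

The compactness in the next statement comes from the Green function of $\rn^n$, used as in \cite{ABB}.

\begin{corollary}\label{cor:compact}
Let $M^m$ be a connected smooth Riemannian manifold and let $3\leq n<m$. The non-constant harmonic morphisms $M\to\rn^n$, modulo translations and dilations of $\rn^n$, form a compact metrizable space of dimension at most $d(m)$.
\end{corollary}

\begin{proof}
If $M$ is compact the space is empty. Otherwise, fix a small closed ball $B$ with centre $x_0$. Each class has exactly one representative with $\varphi(x_0)=0$ and $\max_B|\varphi|=1$. By \eqref{eq:hwc}, the function $f=\min(1,|\varphi|^{2-n})$ is positive and superharmonic, and it equals $1$ on $B$.

Let $\Omega\supset B$ be a relatively compact connected open set with smooth boundary. Let $f_0$ be the harmonic function on $\Omega\setminus B$ which equals $1$ on $\partial B$ and $0$ on $\partial\Omega$. By the maximum principle, $f\geq f_0>0$ on $\Omega\setminus B$. The normalized maps are therefore uniformly bounded on compact subsets of $M$.

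Their components are harmonic, so every sequence of them has a smoothly convergent subsequence. The limit is again a normalized harmonic morphism. Now apply Theorem \ref{th:main}.
\end{proof}

\begin{remark}
Theorem \ref{th:main} rules out, for $n\geq3$, any construction of harmonic morphisms on a fixed Riemannian manifold which depends effectively on an arbitrary function. For instance, the holomorphic maps with superminimal fibres of \cite{SS} and \cite[Chapter IV]{Si} depend on arbitrary holomorphic data. When their codomain has complex dimension at least two, only a finite-dimensional set of the resulting foliations can produce harmonic morphisms, whatever metric is put on the codomain.
\end{remark}

\chapter{Maps from Euclidean spaces}\label{ch:euc}

In this chapter $U\subseteq\rn^m$ is open and connected, and $\varphi:U\to\rn^n$ is a non-constant harmonic morphism, with $n\geq3$. We write $x$ for all $m$ coordinates. The map $\varphi$ is real-analytic, and \eqref{eq:hwc} becomes
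\begin{equation}\label{eq:euc}
\Delta\varphi^a=0,\qquad\nabla\varphi^a\cdot\nabla\varphi^b=\lambda^2\delta^{ab}.
\end{equation}
These identities persist under analytic continuation to complex $x$, the dot denoting the complex bilinear product.

\begin{definition}
The map $\varphi$ is \emph{algebraic} if each of its components satisfies a non-trivial polynomial equation over $\rn[x]$. It is \emph{bracket generating} at $x_0$ if the vector fields $\nabla\varphi^a$ and their iterated brackets span $\rn^m$ at $x_0$.
\end{definition}

\section{Horizontal null lines}

Extend $\varphi$ holomorphically to a complex ball around a point $x_0\in U$. Let $\mathcal A$ be the algebra generated by the coordinates and by all the derivatives of $\varphi$, of order zero and higher. For a null vector $\eta\in\cn^n\setminus\{0\}$, put $Y_\eta=\nabla(\eta\cdot\varphi)$. This vector field is a derivation of $\mathcal A$.

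\begin{proposition}\label{prop:lnd}
Each element of $\mathcal A$ is annihilated by some power of $Y_\eta$.
\end{proposition}

\begin{proof}
Put $u=\eta\cdot\varphi$, and let $H$ be its Hessian matrix. Then $\nabla u\cdot\nabla u=0$, so $H\nabla u=0$. Hence $\nabla u$ is constant along its own flow, which is $F_t(x)=x+t\nabla u(x)$. For any holomorphic function $f$, the chain rule gives
\begin{equation}\label{eq:chain}
(\nabla f)\circ F_t=(1+tH)^{-1}\nabla(f\circ F_t).
\end{equation}
Applied to the components of $\nabla u$, this yields $H\circ F_t=(1+tH)^{-1}H$. Since $\trace H=0$ everywhere, all powers of $H$ have trace zero. So $H$ is nilpotent, and $(1+tH)^{-1}$ is a polynomial in $t$.

Call $f$ \emph{good} if it is annihilated by a power of $Y_\eta$, that is, if $f\circ F_t$ is a polynomial in $t$. The good functions form an algebra which contains the coordinates. By \eqref{eq:chain}, it is closed under partial derivatives.

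As $n\geq3$, there is $\eta'\in\cn^n$ with $\eta\cdot\eta'=0$ and $\eta'\cdot\eta'=1$. The function $v=\eta'\cdot\varphi$ satisfies $Y_\eta v=0$, so it is good. Hence so is $\lambda^2=\nabla v\cdot\nabla v$. Finally $Y_\eta\varphi=\lambda^2\eta$, so the components of $\varphi$ are good.
\end{proof}

The nilpotency of $H$ is familiar from the study of the wave and eikonal equations (see, \textit{e.g.}, \cite{CG}). The next argument follows the pattern of the algebraicity theorems of CR geometry (\cite{We}, \cite{BER}), with null lines in place of Segre varieties.

\begin{proposition}\label{prop:alg}
If $\varphi$ is bracket generating at $x_0$, then it is algebraic.
\end{proposition}

\begin{proof}
Let $F^\eta_t$ be the flow of $Y_\eta$. By Proposition \ref{prop:lnd}, $f\circ F_t^\eta\in\mathcal A[t]$ for all $f\in\mathcal A$. For null vectors $\eta_1,\dots,\eta_r$ and small $t\in\cn^r$, put
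\[
\Psi(t)=F^{\eta_1}_{t_1}\circ\dots\circ F^{\eta_r}_{t_r}(x_0).
\]
By induction on $r$, both $\Psi$ and $\varphi\circ\Psi$ are polynomial in $t$.

Choose $r$ and the $\eta_i$ so that the generic rank of $\Psi$ is as large as possible. Near a generic small $t$, the image of $\Psi$ is a submanifold. Every $Y_\eta$ is tangent to it, since otherwise a further flow would increase the rank. The null vectors span $\cn^n$, so the fields $\nabla\varphi^a$ and all their brackets are tangent to it. The rank is therefore $m$.

The polynomial map $(\Psi,\varphi\circ\Psi)$ also has generic rank $m$. So the components of $\varphi\circ\Psi$ are algebraic over the field generated by the $m$ algebraically independent components of $\Psi$. Thus $\varphi$ is algebraic.
\end{proof}

\section{Algebraic harmonic morphisms}

We use three facts from potential theory (\cite[Chapter 5]{AG}). A finite union of submanifolds of codimension at least two is polar. A positive superharmonic function extends superharmonically across a closed polar set. A locally bounded harmonic function extends harmonically across such a set.

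\begin{theorem}[Local polynomiality]\label{th:poly}
Let $U\subseteq\rn^m$ be open and connected and let $\varphi:U\to\rn^n$ be a harmonic morphism, $n\geq3$. If $\varphi$ is algebraic, or is bracket generating at some point, then it is the restriction of a polynomial map.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:alg} we may suppose that $\varphi$ is algebraic and non-constant. It has finitely many complex branches. Let $D\subset\cn^m$ be the union of the irreducible hypersurfaces along which some branch has a pole or is ramified. By purity of the branch locus and Hartogs' theorem, the branches continue holomorphically along every path in $\cn^m\setminus D$.

\step{1$^{\text{st}}$}{The real singular set is polar.}
Near a generic point of $D$, let $f$ be a local defining function and expand a singular branch in rational powers of $f$. Let $f^\alpha$ be the first power that occurs for which $\alpha$ is not a non-negative integer. The coefficient of $f^{\alpha-2}$ in $\Delta\varphi=0$ shows that $\nabla f\cdot\nabla f=0$ on $D$.

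The normal of a real hypersurface is not null, so $D$ contains no real hypersurface. Hence the algebraic set $D_\rn=D\cap\rn^m$ has dimension at most $m-2$. It is polar, and its complement in $\rn^m$ is connected.

\step{2$^{\text{nd}}$}{Harmonic power sums are polynomials.}
Let $\varphi_1,\dots,\varphi_q$ be the branches obtained by continuing $\varphi$ along paths in $\rn^m\setminus D_\rn$. They are real, and they satisfy \eqref{eq:euc}. The function
\[
\min\big(1,|\varphi_1|^{2-n},\dots,|\varphi_q|^{2-n}\big)
\]
is single-valued, positive and superharmonic on $\rn^m\setminus D_\rn$. Its superharmonic extension to $\rn^m$ is positive and lower semicontinuous. So the $\varphi_i$ are locally bounded on $\rn^m$.

For a null vector $\eta$ and $l\geq1$, the function $\sum_i(\eta\cdot\varphi_i)^l$ is single-valued, harmonic and locally bounded. It extends to a harmonic function on $\rn^m$, and hence to an entire function on $\cn^m$. Being algebraic, it is a polynomial. By Newton's identities,
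\begin{equation}\label{eq:monic}
\prod_{i=1}^q(\tau-\eta\cdot\varphi_i)\in\cn[x][\tau].
\end{equation}

\step{3$^{\text{rd}}$}{(Fundamental step) There are no other branches.}
Choose a point of $U\setminus D$ at which the complex branches take distinct values. Since $n\geq3$, the null cone of $\cn^n$ is irreducible and spans $\cn^n$. It is therefore not contained in a finite union of hyperplanes, and there is a null vector $\eta$ which separates those values.

If $\varphi'$ is any complex branch, then $\eta\cdot\varphi'$ is a root of \eqref{eq:monic}, by analytic continuation. Thus $\varphi'$ is one of the $\varphi_i$.

\step{4$^{\text{th}}$}{Conclusion of the proof.}
By the third step, $\rho=\sum_i\varphi_i\cdot\varphi_i$ is single-valued on $\cn^m\setminus D$. The polynomials \eqref{eq:monic} are monic and the null vectors span $\cn^n$, so $\rho$ is locally bounded on $\cn^m$. It is therefore an entire algebraic function, that is, a polynomial. For large $k$ we obtain, at real points,
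\[
0=\Delta^k\rho=2^k\sum_i|\nabla^k\varphi_i|^2 .
\]
Hence $\nabla^k\varphi=0$.
\end{proof}

By \cite{ABB}, the degree of the polynomial is at most $(m-2)/(n-2)$.

\section{Summary}

For local harmonic morphisms on a fixed manifold $M^m$, the picture is now as follows.

\begin{center}
\begin{tabular}{ll}
\hline
Case & Solutions\\
\hline
$n=2$ & may depend on arbitrary holomorphic functions (\cite{Wo}, \cite{SS})\\
$n\geq3$, $m=n+1$ & finitely many parameters \cite{Br}\\
$n\geq3$, any $m$ & at most $d(m)$ parameters (Theorem \ref{th:main})\\
$n\geq3$, Lorentzian & may depend on arbitrary functions (Example \ref{ex:lor})\\
\hline
\end{tabular}
\end{center}

Between Euclidean spaces with $n\geq3$, a local solution is polynomial if it is algebraic or bracket generating. It remains open whether every local solution is polynomial.

\appendix
\chapter{Appendix}

\section{Proof of Lemma \ref{lem:dich}}

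\step{1$^{\text{st}}$}{The module of symbols.}
Let $\mathcal M=K[\zeta_1,\dots,\zeta_m]^r$, graded by degree, with standard basis $e_1,\dots,e_r$. We associate the monomial $\zeta^\alpha e_\rho$ with the derivative $\partial^\alpha u^\rho$.

A \emph{relation of order $l$} is a polynomial $f$ over $F$, in indeterminates $u^\rho_\alpha$ with $|\alpha|\leq l$, which vanishes when $u^\rho_\alpha=\partial^\alpha u^\rho$. Its \emph{symbol} is
\[
\sum_\rho\sum_{|\alpha|=l}\frac{\partial f}{\partial u^\rho_\alpha}\,\zeta^\alpha e_\rho\in\mathcal M_l,
\]
evaluated at the derivatives of $u$. Let $\mathcal N_l$ be the $K$-span of these symbols.

The total derivative $\partial_\mu f$ is a relation of order $l+1$. It is affine in the indeterminates of order $l+1$, and its symbol is $\zeta_\mu$ times that of $f$. So $\mathcal N=\bigoplus\mathcal N_l$ is a graded submodule of $\mathcal M$. By Hilbert's basis theorem it is generated by the symbols of finitely many relations $f_1,\dots,f_s$. Let $l_0\geq1$ bound their orders.

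\step{2$^{\text{nd}}$}{Free derivatives.}
For each $l>l_0$, choose monomials which form a basis of $\mathcal M_l/\mathcal N_l$, and let $\mathcal B_l$ be the corresponding set of derivatives.

The set $\mathcal B_l$ is algebraically independent over $K_{l-1}$. Otherwise, take a relation of least degree among its elements and clear denominators. Since the characteristic is zero, its symbol would be a non-zero combination of the chosen monomials lying in $\mathcal N_l$. Consequently $\mathcal B=\bigcup_{l>l_0}\mathcal B_l$ is algebraically independent over $K_{l_0}$.

Give a derivative of order $l$ the \emph{weight} $\max(l-l_0,0)$. A total derivative raises the weight of a polynomial by at most one. So the relations of order $l>l_0$ obtained by differentiating $f_1,\dots,f_s$ have weight at most $l-l_0$. They are affine in the derivatives of order $l$, and their symbols have coefficients in $K_{l_0}$ and span $\mathcal N_l$.

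Solving these linear equations, we can write each derivative $v$ of order $l$ as
\begin{equation}\label{eq:solve}
v=\sum_{b\in\mathcal B_l}c_b\,b+v',\qquad c_b\in K_{l_0}.
\end{equation}
Here $v'$ is a polynomial over $K_{l_0}$, of weight at most $l-l_0$, in derivatives of order less than $l$. Moreover, the monomial of $v$ is congruent modulo $\mathcal N_l$ to the combination, with coefficients $c_b$, of the monomials of the $b$. By induction, $F\{u\}$ is contained in the polynomial ring $K_{l_0}[\mathcal B]$, and each derivative of order $l>l_0$ has weight at most $l-l_0$ there.

If some $\mathcal B_l$ is empty, then \eqref{eq:solve} gives $K_l=K_{l-1}$, which is case (i). Suppose from now on that none is empty.

\step{3$^{\text{rd}}$}{A characteristic.}
Consider the $s\times r$ matrix of the symbols of $f_1,\dots,f_s$. Its $r\times r$ minors annihilate $\mathcal M/\mathcal N$, which is non-zero in all large degrees. The field $\Lf$ is algebraically closed, so by the Nullstellensatz these minors have a common zero $\xi\in\Lf^m\setminus\{0\}$.

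Choose $\gamma\neq0$ in the kernel of the matrix at $\xi$. Then the $K$-linear map $\zeta^\alpha e_\rho\mapsto\xi^\alpha\gamma^\rho$ annihilates $\mathcal N$. So does its conjugate, because $K\subseteq\K$.

\step{4$^{\text{th}}$}{The deformation.}
Fix $j>l_0$. Let $\Theta:K_{l_0}[\mathcal B]\to\Lambda$ be the ring homomorphism which fixes $K_{l_0}$ and $\mathcal B\setminus\mathcal B_j$, and is given on $\mathcal B_j$ by
\begin{equation}\label{eq:theta}
\Theta(\partial^\alpha u^\rho)=\partial^\alpha u^\rho+j!\,\big(\eps_1\gamma^\rho\xi^\alpha+\eps_2\bar\gamma^\rho\bar\xi^\alpha\big).
\end{equation}
It fixes all derivatives of order less than $j$. By \eqref{eq:solve} and the third step, \eqref{eq:theta} holds for all derivatives of order $j$.

A monomial in $\mathcal B$ contributes to the coefficient of $\eps_1\eps_2$ only if it has at least two factors from $\mathcal B_j$. Its weight is then at least $2(j-l_0)$. So $\Theta(\partial^\alpha u^\rho)$ has no term in $\eps_1\eps_2$ when $|\alpha|<2j-l_0$.

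Finally, put
\[
T_j(f)=\sum_\alpha\frac{\Theta(\partial^\alpha f)}{\alpha!}\,X^\alpha\qquad(f\in F\{u\}).
\]
By Leibniz' rule, this is a homomorphism of differential rings. It agrees with $T$ on $F$, and $T_j(u)$ has the form required in (ii).\qed

\begin{thebibliography}{99}

\bibitem{ABB} R. Ababou, P. Baird and J. Brossard, Polyn\^omes semi-conformes et morphismes harmoniques, \textit{Math. Z.} 231 (1999), 589--604.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \textit{Classical potential theory}, Springer, 2001.

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \textit{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{BE} P. Baird and J. Eells, A conservation law for harmonic maps, in \textit{Geometry Symposium Utrecht 1980}, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{BW} P. Baird and J. C. Wood, \textit{Harmonic morphisms between Riemannian manifolds}, London Math. Soc. Monographs 29, Oxford University Press, 2003.

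\bibitem{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Algebraicity of holomorphic mappings between real algebraic sets in $\cn^n$, \textit{Acta Math.} 177 (1996), 225--273.

\bibitem{Br} R. L. Bryant, Harmonic morphisms with fibers of dimension one, \textit{Comm. Anal. Geom.} 8 (2000), 219--265.

\bibitem{CG} G. Cieciura and A. Grundland, A certain class of solutions of the nonlinear wave equation, \textit{J. Math. Phys.} 25 (1984), 3460--3469.

\bibitem{Fu} B. Fuglede, Harmonic morphisms between Riemannian manifolds, \textit{Ann. Inst. Fourier} 28 (1978), 107--144.

\bibitem{HW} W. Hurewicz and H. Wallman, \textit{Dimension theory}, Princeton University Press, 1941.

\bibitem{Is} T. Ishihara, A mapping of Riemannian manifolds which preserves harmonic functions, \textit{J. Math. Kyoto Univ.} 19 (1979), 215--229.

\bibitem{Ko} E. R. Kolchin, \textit{Differential algebra and algebraic groups}, Academic Press, 1973.

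\bibitem{LW1} L. Lemaire and J. C. Wood, Jacobi fields along harmonic 2-spheres in $\cn P^2$ are integrable, \textit{J. London Math. Soc.} 66 (2002), 468--486.

\bibitem{LW2} L. Lemaire and J. C. Wood, Jacobi fields along harmonic 2-spheres in 3- and 4-spheres are not all integrable, \textit{Tohoku Math. J.} 61 (2009), 165--204.

\bibitem{Ma} B. Malgrange, \textit{Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses 19, Soc. Math. France, 2005.

\bibitem{PW} R. Pantilie and J. C. Wood, Harmonic morphisms with one-dimensional fibres on Einstein manifolds, \textit{Trans. Amer. Math. Soc.} 354 (2002), 4229--4243.

\bibitem{Ri} J. F. Ritt, \textit{Differential algebra}, Amer. Math. Soc. Colloquium Publications 33, 1950.

\bibitem{Sa} J. H. Sampson, Some properties and applications of harmonic mappings, \textit{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 211--228.

\bibitem{Si} B. A. Sim\~oes, \textit{Twistorial constructions of harmonic morphisms and Jacobi fields}, Ph.D. thesis, University of Leeds, 2007.

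\bibitem{SS} B. A. Sim\~oes and M. Svensson, Twistor spaces, pluriharmonic maps and harmonic morphisms, \textit{Q. J. Math.} 60 (2009), 367--385.

\bibitem{We} S. M. Webster, On the mapping problem for algebraic real hypersurfaces, \textit{Invent. Math.} 43 (1977), 53--68.

\bibitem{Wo} J. C. Wood, Harmonic morphisms and Hermitian structures on Einstein 4-manifolds, \textit{Internat. J. Math.} 3 (1992), 415--439.

\end{thebibliography}

\end{document}
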